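\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\trk}{trk}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\calA}{\mathcal{A}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{A two-vector proof of the classification of\\ large affine spaces of units}
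\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a division algebra of finite dimension $d$ over a field $\F$ with at least $nd$ elements.
De Seguins Pazzis has classified the $\F$-affine spaces of invertible $n$-by-$n$ matrices over $\D$ that have
the greatest dimension. He deduced the classification from an extension to $\D$ of Atkinson's theorem on
spaces of matrices of bounded rank.

We give a short and self-contained proof, under the same hypotheses and in every characteristic.
The bilinear form that governs an irreducible extremal space is constructed directly, from a dimension count
on the images of two vectors. No theorem of Atkinson type is needed.
The same construction also yields the extension of Atkinson's theorem, with its full range of dimensions.
\end{abstract}

\section{Introduction}

\subsection{The problem}

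Let $\F$ be a field and $\D$ be a division $\F$-algebra of finite dimension $d$, whose center may be larger than $\F$.
By Wedderburn's theorem, the algebras $\Mat_n(\D)$ account for all finite-dimensional simple $\F$-algebras.
Vector spaces over $\D$ are right vector spaces of finite dimension, and $\dim$ means dimension over $\F$
unless we say otherwise.

\begin{Def}
An $\F$-affine subspace of $\Mat_n(\D)$ is \textbf{unital} if all its elements are invertible.
An $\F$-linear subspace $S$ has \textbf{trivial spectrum} if $I_n+S$ is unital, that is, if $X \notin SX$ for every
nonzero $X \in \D^n$. A space of either kind is \textbf{optimal} if no space of the same kind has greater dimension.
We call $S$ \textbf{irreducible} if it leaves no nonzero proper $\D$-subspace of $\D^n$ invariant.
\end{Def}

The problem is to classify the optimal unital spaces up to \textbf{equivalence} ($S \mapsto ASB$ with $A,B$ invertible)
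and the optimal trivial spectrum spaces up to \textbf{similarity} ($S \mapsto ASA^{-1}$).

Given subsets $S_i \subseteq \Mat_{n_i}(\D)$, their \textbf{joint} $S_1 \vee \cdots \vee S_p$ consists of all block
upper-triangular matrices whose $i$-th diagonal block lies in $S_i$ for each $i$.
A joint of linear spaces has trivial spectrum exactly when each of them does.
The critical dimension will be
$$\alpha(n):=n(d-1)+d\binom{n}{2},$$
and we record the identities
\begin{equation}\label{eq:alpha}
\alpha(n)=\alpha(n-1)+nd-1, \qquad \alpha(k+l)=\alpha(k)+\alpha(l)+dkl.
\end{equation}

\subsection{Review of earlier work}

When $\D=\F$ is algebraically closed, the problem amounts to Gerstenhaber's theorem on nilpotent matrices
\cite{Gerstenhaber}, as Meshulam observed \cite{Meshulam}.
For $\D=\F$ arbitrary, the bound $\binom{n}{2}$ is due to Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{givenrank}.
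The latter classified the optimal spaces when $|\F|>2$ \cite{largeaffine}, and then gave a shorter derivation
for $|\F| \geq n$ \cite{AtoG} from Atkinson's theorem on primitive spaces \cite{Atkinson}.

The case of a general $\D$, with $|\F| \geq nd$, was settled by de Seguins Pazzis in \cite{units}.
The later articles \cite{symplectic,triangIII} quote results from that work, and we know of no other proof of the general case.
The three theorems below are all his; our contribution is the proof.

\subsection{The results}

\begin{Def}
The algebra $\D$ has \textbf{quadratic type} in the following two situations, in each of which we fix an involution
$a \mapsto \overline{a}$ and a nonzero $\F$-linear form $e$ on $\D$.
\begin{enumerate}[(i)]
\item $\D$ is a separable quadratic extension of $\F$ or a quaternion algebra over $\F$.
Then $a \mapsto \overline{a}$ is the usual conjugation and $e(a)=a+\overline{a}$.
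\item $\D=\F$, or $\D$ is a field of characteristic $2$ all of whose squares lie in $\F$.
Then $\overline{a}=a$, and the choice of $e$ is free.
\end{enumerate}
\end{Def}

\begin{Not}
For $\D$ of quadratic type, $M^\star$ is the conjugate transpose of a matrix $M$. We put
$$\SH_n:=\{M \in \Mat_n(\D) : M^\star=-M \text{ and } e(m_{i,i})=0 \text{ for all } i\}.$$
For $P \in \Mat_n(\D)$ we put $q_P(X):=e(X^\star PX)$. We call $P$ \textbf{nonisotropic} if $q_P(X) \neq 0$
for all nonzero $X \in \D^n$; such a matrix is invertible.
\end{Not}

\begin{Def}
The \textbf{elementary spaces} are:
\begin{itemize}
\item the $\F$-linear hyperplanes of $\D=\Mat_1(\D)$ that do not contain $1$;
\item if $\D$ has quadratic type, the spaces $P^{-1}\SH_k$ with $k \geq 1$ and $P \in \Mat_k(\D)$ nonisotropic.
\end{itemize}
\end{Def}

\begin{theo}[Trivial spectrum spaces]\label{theo:TS}
Let $n \geq 1$ and assume that $|\F| \geq nd$.
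\begin{enumerate}[(a)]
\item The optimal trivial spectrum subspaces of $\Mat_n(\D)$ have dimension $\alpha(n)$.
\item The irreducible ones are exactly the elementary subspaces of $\Mat_n(\D)$.
\item The optimal trivial spectrum subspaces of $\Mat_n(\D)$ are exactly those that are similar to a joint of elementary
spaces. Two such joints are similar if and only if they have the same list of block sizes and their corresponding
blocks are similar.
\item Let $\D$ have quadratic type, and let $P,P' \in \Mat_n(\D)$ be nonisotropic.
The spaces $P^{-1}\SH_n$ and $(P')^{-1}\SH_n$ are equal if and only if $P' \in \F^\times P$.
They are similar if and only if $P'=\lambda Q^\star PQ$ for some $\lambda \in \F^\times$ and $Q \in \GL_n(\D)$.
\item Let $b$ be an $\F$-bilinear form on $\D^n$ with $b(X,X) \neq 0$ for all $X \neq 0$. The trivial spectrum space
$$\calA_b:=\{M \in \Mat_n(\D) : b(X,MX)=0 \text{ for all } X\}$$
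is optimal if and only if $\D$ has quadratic type and $b(X,Y)=e(X^\star PY)$ for some matrix $P$.
In that case $P$ is unique and $\calA_b=P^{-1}\SH_n$.
\end{enumerate}
\end{theo}

\begin{theo}[Affine spaces of units]\label{theo:affine}
Let $n \geq 1$ and assume that $|\F| \geq nd$.
\begin{enumerate}[(a)]
\item The optimal unital affine subspaces of $\Mat_n(\D)$ have dimension $\alpha(n)$.
\item If $\D$ does not have quadratic type, they are all equivalent.
\item If $\D$ has quadratic type, they are exactly the spaces that are equivalent to some
$$(P_1+\SH_{n_1}) \vee \cdots \vee (P_p+\SH_{n_p}),$$
where $n_1+\cdots+n_p=n$ and each $P_i \in \Mat_{n_i}(\D)$ is nonisotropic.
Two lists $(P_i)$ and $(P'_i)$ give equivalent spaces if and only if they have the same list of sizes and, for each $i$,
there are $\lambda_i \in \F^\times$ and $Q_i \in \GL_{n_i}(\D)$ with $q_{P'_i}(X)=\lambda_i\, q_{P_i}(Q_iX)$ for all $X$.
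\end{enumerate}
\end{theo}

\subsection{The strategy}

An \textbf{operator space} is an $\F$-linear subspace $S$ of $\Hom_\D(U,V)$, where $U$ and $V$ are $\D$-vector spaces.

\begin{Not}
Let $x \in U$, let $W$ be a $\D$-subspace of $V$, and let $\pi_W : V \rightarrow V/W$ be the projection. We put
$$S_x:=\{u \in S : ux=0\}, \qquad S^W:=\{u \in S : \im u \subseteq W\}.$$
Thus $\dim S=\dim Sx+\dim S_x=\dim \pi_W S+\dim S^W$.
\end{Not}

\begin{Def}
The \textbf{transitive rank} of $S$ is $\trk S:=\max_{x \in U} \dim Sx$, and $x$ is \textbf{regular} if it attains this maximum.
An \textbf{alternator} of $S$ is an $\F$-bilinear form $b : U \times V \rightarrow \F$ such that $b(z,uz)=0$ for all
$z \in U$ and $u \in S$. The alternators form a vector space $\Alt(S)$.
Finally, $S$ is \textbf{deeply intransitive} if $V \neq \{0\}$ and $S^W x \neq W$ for every $x \in U$ and every
nonzero $\D$-subspace $W$ of $V$.
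\end{Def}

The hard part of Theorem \ref{theo:TS} is to find a nonzero alternator of an irreducible optimal space.
In \cite{units}, such a space is shown to be primitively intransitive, hence deeply intransitive, and then the following
extension of Atkinson's theorem (theorems 1.22 and 1.23 there) is applied.

\begin{theo}[Deeply intransitive spaces]\label{theo:deep}
Let $S \subseteq \Hom_\D(\D^m,\D^n)$ be a deeply intransitive operator space, with $|\F| \geq nd$.
Put $\varepsilon:=1$ if $d=1$, and $\varepsilon:=0$ otherwise.
\begin{enumerate}[(a)]
\item One has $\dim S \leq \alpha(n)$.
\item If $\dim S>\alpha(n)-n+\varepsilon$, then $\trk S=nd-1$.
\item If $\dim S \geq \alpha(n)-n+2+\varepsilon$, then $\dim \Alt(S)=1$ and $\D$ has quadratic type.
Each nonzero alternator is right-nondegenerate, and equals $(X,Y) \mapsto e(X^\star PY)$ for a unique $P \in \Mat_{m,n}(\D)$.
\end{enumerate}
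\end{theo}

The proof in \cite{units} works with a block decomposition of a generic matrix.
It uses the Flanders--Atkinson identities $\mathbf{B}\mathbf{A}^k\mathbf{C}=0$ for $k=0,1,2$, estimates of spanning ranks,
a correspondence between alternators and left annihilators, and a delicate rank computation (claim 5.6 there).

We replace that analysis with one observation. For a regular vector $x$ and a generic vector $y$, counting dimensions gives
$$Sx \cap Sy=S_x\,y+S_y\,x.$$
This identity yields an explicit equation of the hyperplane $Sy$. The equation is linear in $y$, so it is an alternator
(Proposition \ref{prop:key}). The count needs only two numerical hypotheses.
For trivial spectrum spaces, one comes from optimality and the other from irreducibility, so primitive and deep
intransitivity play no part in the classification. Theorem \ref{theo:deep} is then a second, independent application of
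the same proposition.

Several auxiliary arguments are borrowed, and we include their proofs. Lemma \ref{lemma:pencil} is the first part of
the Flanders--Atkinson lemma \cite{Flanders,Atkinson}, and the use of generic elements goes back to Atkinson and Lloyd
\cite{AtkLloyd}. From \cite{units} we take most of the terminology, the proof of the dimension bound, the action of $\D$ on
alternators, the Invariant Subspace Lemma, and the approach to the examples and to the uniqueness statements.

\subsection{Structure of the article}

Section \ref{sec:basic} collects basic facts on $\D$ and on skew-Hermitian matrices, and Section \ref{sec:dim} gives the
dimension bound. The new argument is in Section \ref{sec:alt}. Theorems \ref{theo:TS}, \ref{theo:affine} and \ref{theo:deep}
are deduced in Sections \ref{sec:TS}, \ref{sec:affine} and \ref{sec:deep}, respectively.

\section{On division algebras and skew-Hermitian matrices}\label{sec:basic}

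\subsection{Linear forms and socles}\label{sec:socle}

If $f$ is a nonzero $\F$-linear form on $\D$, then every $\F$-linear form on $\D$ equals $a \mapsto f(ca)$ for a unique
$c \in \D$. Indeed, $c \mapsto f(c\,\cdot)$ is an injective linear map between spaces of dimension $d$.

The \textbf{socle} of an $\F$-subspace of a $\D$-vector space is the largest $\D$-subspace that it includes.
The socle of an $\F$-hyperplane $\Ker \ell$ is $\{v : \ell(v\D)=\{0\}\}$. It is proper and has codimension at most $d$
over $\F$, so it is a $\D$-hyperplane.

\subsection{Recognizing the quadratic types}

The next lemma is classical; see chapters 3 and 6 of \cite{Voight}.

\begin{lemma}\label{lemma:involution}
Let $a \mapsto \overline{a}$ be an $\F$-linear map from $\D$ to itself such that $\overline{1}=1$,
$\overline{ac}=\overline{c}\,\overline{a}$, $a+\overline{a} \in \F$ and $a\overline{a} \in \F$ for all $a,c$.
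Then $\D$ has quadratic type, and this map is its involution.
\end{lemma}

\begin{proof}
If the map is the identity, then $\D$ is commutative and $2a,a^2 \in \F$ for all $a$, so we are in situation (ii).

Otherwise, put $\tau(a):=a+\overline{a}$. Each $a \notin \F$ has minimal polynomial $t^2-\tau(a)t+a\overline{a}$.
Choose $i$ with $\overline{i} \neq i$. Then $L:=\F[i]$ is a separable quadratic extension of $\F$.
The left $L$-linear map $a \mapsto ai$ is annihilated by $(t-i)(t-\overline{i})$, so $\D=\D^+ \oplus \D^-$, where
$\D^+:=\{a : ai=ia\}$ and $\D^-:=\{a : ai=\overline{i}a\}$.
For $a \in \D^+$ we have $a(i-\overline{i})=\tau(ai)-\tau(a)\overline{i} \in L$, whence $\D^+=L$.
If $\D \neq L$, take a nonzero $j \in \D^-$. Then $\D^- j^{-1}=\D^+$, so $\D=L \oplus Lj$.
Moreover $j^2$ lies in $L$ and commutes with $j$, so $j^2 \in \F$, and $\D$ is a quaternion algebra.
In both cases the minimal polynomials show that $a \mapsto \overline{a}$ is the usual conjugation.
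\end{proof}

\subsection{The elementary spaces}

When $\D$ has quadratic type, one has $e(\overline{a})=e(a)$, $e(ac)=e(ca)$ and $a\overline{a} \in \F$ for all $a,c$,
and $\overline{a}=-a$ for all $a \in \Ker e$.

\begin{lemma}\label{lemma:SH}
Assume that $\D$ has quadratic type.
\begin{enumerate}[(a)]
\item One has $\SH_n=\{M : q_M=0\}$. Hence $Q^\star \SH_n Q=\SH_n$ for all $Q \in \GL_n(\D)$.
\item For nonzero $X \in \D^n$, one has $\SH_n X=\{Y : e(X^\star Y)=0\}$.
\item The matrices of $\SH_n$ whose range lies in a given subspace of $\D$-dimension $k$ form a space of
dimension $\alpha(k)$. In particular $\dim \SH_n=\alpha(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) is read from the expansion
$$q_M(X)=\sum_i x_i\overline{x_i}\,e(m_{i,i})+\sum_{i<j} e\bigl(\overline{x_i}\,(m_{i,j}+\overline{m_{j,i}})\,x_j\bigr).$$
Using $M \mapsto Q^\star MQ$, we reduce (b) to the first vector of the standard basis, and (c) to the span of the first $k$
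vectors. Both are then clear, because an element of $\SH_n$ is given by arbitrary entries above the diagonal
and arbitrary diagonal entries in $\Ker e$.
\end{proof}

\begin{cor}\label{cor:elementary}
An elementary space $S \subseteq \Mat_k(\D)$ has dimension $\alpha(k)$ and satisfies $\F X \oplus SX=\D^k$ for all
$X \neq 0$. In particular, it is irreducible and has trivial spectrum.
\end{cor}

\begin{proof}
This is clear for a hyperplane of $\D$ that does not contain $1$. For $S=P^{-1}\SH_k$, the space $SX$ is the
hyperplane $\{Y : e(X^\star PY)=0\}$, which does not contain $X$.
\end{proof}

If $\D$ has quadratic type, every hyperplane of $\D$ equals $c^{-1}\Ker e=c^{-1}\SH_1$ for some $c \neq 0$, and it avoids $1$
exactly when $e(c) \neq 0$. So in that case all elementary spaces have the form $P^{-1}\SH_k$ with $P$ nonisotropic.

\section{The greatest possible dimension}\label{sec:dim}

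\subsection{The Pencil Lemma}

\begin{lemma}[Pencil Lemma]\label{lemma:pencil}
Let $S \subseteq \Hom_\D(U,V)$ be an operator space with $|\F|>\trk S$, and let $x$ be regular.
For all $y \in U$ and $u \in S$,
$$ux \in S_x\,y \; \Longrightarrow \; uy \in Sx.$$
In particular, every element of $S_x$ maps $U$ into the socle of $Sx$.
\end{lemma}

\begin{proof}
Write $ux=wy$ with $w \in S_x$. For every $t \in \F$,
$$uy=(u-tw)(y+tx) \in S(y+tx).$$
Choose $u_1,\dots,u_r \in S$ such that the $u_ix$ form a basis of $Sx$. Since $\dim S(y+tx) \leq r$, the exterior
product (over $\F$)
$$u_1(y+tx) \wedge \cdots \wedge u_r(y+tx) \wedge uy$$
vanishes for all $t \in \F$. It is a polynomial in $t$ of degree at most $r<|\F|$, so its coefficient
$u_1x \wedge \cdots \wedge u_rx \wedge uy$ on $t^r$ is zero. Hence $uy \in Sx$.

If $u \in S_x$, this applies to every $y$, so the $\D$-subspace $\im u$ lies in $Sx$.
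\end{proof}

\begin{cor}\label{cor:transverse}
Let $S \subseteq \Hom_\D(U,V)$ be an operator space and $H$ be a $\D$-hyperplane of $V$.
If $|\F| \geq d$ and $\dim \pi_H S \geq d$, then $\trk \pi_H S=d$.
\end{cor}

\begin{proof}
Put $T:=\pi_H S$ and let $z$ be regular for $T$. If $\dim Tz<d$, the socle of $Tz$ is zero.
Then $T_z=\{0\}$ by the Pencil Lemma, and $\dim T=\dim Tz<d$.
\end{proof}

\subsection{The bound and its equality case}

\begin{prop}\label{prop:bound}
Let $S \subseteq \End_\D(V)$ have trivial spectrum, where $n:=\dim_\D V \geq 1$ and $|\F| \geq nd$.
Then $\dim S \leq \alpha(n)$. If equality holds, then $\trk S=nd-1$, and $\trk S_x \geq (n-1)d-1$ for every
nonzero regular vector $x$.
\end{prop}

\begin{proof}
We use induction on $n$. As $S$ has trivial spectrum, $\trk S \leq nd-1$.
Let $x \neq 0$ be regular. Since $x \notin Sx$, the socle of $Sx$ lies in a $\D$-hyperplane $H$ with $V=x\D \oplus H$.
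The elements of $S_x$ vanish on $x\D$, and they map into $H$ by the Pencil Lemma.
Restriction to $H$ therefore identifies $S_x$ with a trivial spectrum subspace $T$ of $\End_\D(H)$, which is zero if $n=1$. Hence
$$\dim S=\dim Sx+\dim T \leq (nd-1)+\alpha(n-1)=\alpha(n).$$
Equality forces $\dim Sx=nd-1$ and $\dim T=\alpha(n-1)$. Then $\trk S_x \geq \trk T \geq (n-1)d-1$,
trivially if $n=1$ and by induction otherwise.
\end{proof}

By Corollary \ref{cor:elementary} and \eqref{eq:alpha}, every joint of elementary spaces in $\Mat_n(\D)$ has trivial spectrum
and dimension $\alpha(n)$. Such joints exist (take $n$ blocks of size $1$), so Theorem \ref{theo:TS}(a) is proved.

\section{Alternators from two vectors}\label{sec:alt}

In this section $S \subseteq \Hom_\D(U,V)$ is an operator space and $n:=\dim_\D V$.

\subsection{The generic vector}

Choose an $\F$-basis $(z_1,\dots,z_s)$ of $U$. Put $R:=\F[t_1,\dots,t_s]$, let $\K$ be its field of fractions, and denote
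extension of scalars to $\K$ by a subscript. The ring $\D[t_1,\dots,t_s]$ has no zero divisors, so neither does $\D_\K$.
Being of dimension $d$ over $\K$, the latter is a division algebra. Thus the Pencil Lemma is available over $\K$.
The \textbf{generic vector} is
$$y:=t_1z_1+\cdots+t_sz_s \in U_\K.$$

We need three standard facts.
\begin{enumerate}[(G1)]
\item \emph{A homogeneous $f \in R$ of degree $k$, with $1 \leq k \leq |\F|$, that vanishes on $\F^s$ is zero.}
Indeed, evaluation at the standard basis shows that no monomial $t_i^k$ occurs, so $f$ has degree less than $|\F|$ in each variable.

\item \emph{For every operator space $T$ with source $U$, one has $\dim_\K T_\K y \geq \trk T$.
If $|\F|>\trk T$, then $\dim_\K T_\K y=\trk T_\K=\trk T$.}
Indeed, the matrix of $u \mapsto uy$ has linear forms as entries, and it specializes to the matrix of $u \mapsto uz$ for
any $z \in U_\K$. If $|\F|>\trk T$, its minors of order $\trk T+1$ are zero by (G1).

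\item \emph{Let $c \in \K$, and let $(f_i)$ be a nonzero family in $R$ with greatest common divisor $\delta$.
If $cf_i \in \delta R$ for all $i$, then $c \in R$.}
Indeed, the reduced denominator of $c$ divides every $f_i/\delta$.
\end{enumerate}

The following lemma is a variant of proposition 4.4 of \cite{units}.

\begin{lemma}\label{lemma:unique}
Assume that $\trk S=nd-1$, and let $b$ be a nonzero alternator of $S$. If $b$ has rank at least $2$, or if
$\dim U=\dim V=1$, then $\Alt(S)=\F b$.
\end{lemma}

\begin{proof}
The second case is trivial. In the first, let $b' \in \Alt(S)$. By (G1), both $b(y,-)$ and $b'(y,-)$ vanish on $S_\K y$,
which has codimension at most $1$ by (G2). So there is $c \in \K$ with $b'(y,v)=c\,b(y,v)$ for all $v \in V$.
Two of the linear forms $b(y,v) \in R$ are independent over $\F$, hence coprime.
Thus $c \in R$ by (G3), and $c \in \F$ by comparing degrees.
\end{proof}

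\subsection{Constructing an alternator}

\begin{prop}\label{prop:key}
Assume that $n \geq 2$, $|\F| \geq nd$ and $\trk S=nd-1$. Let $x$ be regular and let $H$ be the socle of $Sx$. Suppose that
$$\trk S_x \geq (n-1)d-1 \qquad \text{and} \qquad \dim \pi_H S \geq d.$$
Then $\dim \Alt(S)=1$.
\end{prop}

The proof consists of three claims. In the first two we work over $\K$ and omit the subscript $\K$; dimensions are then
taken over $\K$. We apply (G2) to $S$, to $S_x$ and to $\pi_H S$, the last of which has transitive rank $d$ by
Corollary \ref{cor:transverse}. This shows that $x$ and the generic vector $y$ are both regular over $\K$, and that
\begin{equation}\label{eq:generic}
\dim S_x\,y \geq (n-1)d-1, \qquad Sy+H=V.
\end{equation}
In particular, $Sx$ and $Sy$ are distinct hyperplanes of $V$.

\begin{claim}\label{claim:count}
One has $Sx \cap Sy=S_x\,y+S_y\,x$.
\end{claim}

\begin{proof}
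Let $H'$ be the socle of $Sy$. The Pencil Lemma gives $S_x\,y \subseteq H$ and $S_y\,x \subseteq H'$, so both spaces lie in
$Sx \cap Sy$. They have the same dimension, namely
$$\dim S-(nd-1)-\dim(S_x \cap S_y).$$
By \eqref{eq:generic}, the $\D$-hyperplanes $H$ and $H'$ are distinct, so $\dim (H \cap H')=(n-2)d$. Therefore
$$\dim(S_x\,y+S_y\,x) \geq 2\bigl((n-1)d-1\bigr)-(n-2)d=nd-2=\dim(Sx \cap Sy),$$
and the claim follows.
\end{proof}

Choose a linear form $\ell$ on $V$, defined over $\F$, with kernel $Sx$. Since the elements of $S_x$ map into $Sx$, the formula
$$\beta(z,ux):=\ell(uz) \qquad (z \in U,\ u \in S)$$
gives a well-defined bilinear form $\beta$ on $U \times Sx$. It too is defined over $\F$.

\begin{claim}\label{claim:extend}
The form $\beta(y,-)$ extends to a nonzero $\K$-linear form $\varphi$ on $V$ that vanishes on $Sy$.
\end{claim}

\begin{proof}
The form $\beta(y,-)$ vanishes on $S_y\,x$ by its definition, and on $S_x\,y$ by the Pencil Lemma.
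By Claim \ref{claim:count} it vanishes on $Sx \cap Sy$, so it extends to $V=Sx+Sy$ with the value zero on $Sy$.
It is nonzero because $\ell$ does not vanish on $Sy$.
\end{proof}

From here on, $S$, $U$ and $V$ again denote the original spaces over $\F$.

\begin{claim}\label{claim:linear}
One has $\varphi=b(y,-)$ for some $\F$-bilinear form $b$ on $U \times V$.
\end{claim}

\begin{proof}
Choose $v_0 \in V$ with $\ell(v_0)=1$. Let $\rho$ be the projection onto $Sx$ along $\F v_0$, and put $c:=\varphi(v_0) \in \K$. Then
$$\varphi(v)=\beta(y,\rho v)+c\,\ell(v) \qquad (v \in V_\K),$$
so it suffices to prove that $c$ is a linear form in $t_1,\dots,t_s$.

Let $u \in S$, and choose $u_1,\dots,u_s \in S$ with $\rho(uz_i)=u_ix$. The equality $\varphi(uy)=0$ reads
\begin{equation}\label{eq:c}
c\,\ell(uy)=-\sum_{i=1}^s t_i\,\ell(u_iy).
\end{equation}
The linear forms $\ell(wy)$, for $w \in S$, are not all zero, and their greatest common divisor divides the right-hand side
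of \eqref{eq:c} whatever $u$ is. Hence $c \in R$ by (G3).
Taking $u$ with $\ell(uy) \neq 0$ in \eqref{eq:c}, we see that $c$ is zero or homogeneous of degree $1$.
\end{proof}

We now have $b \neq 0$ and $b(y,uy)=0$ for all $u \in S$. Specializing $y$ shows that $b$ is an alternator of $S$.

Suppose that $b$ has rank $1$. Then $\varphi$ is proportional to a nonzero form $\psi$ defined over $\F$.
The identities $\psi(uy)=0$ specialize to $\psi(ux)=0$, so $\psi$ vanishes on $S_\K x+S_\K y=V_\K$, which is absurd.
Hence $b$ has rank at least $2$, and Lemma \ref{lemma:unique} completes the proof of Proposition \ref{prop:key}. \qed

\subsection{From the alternator to a sesquilinear form}

As in proposition 5.2 of \cite{units}, we let $\D$ act on the alternators. Polarizing this action produces the involution directly.

\begin{prop}\label{prop:sesqui}
Let $U=\D^m$ and $V=\D^n$, and assume that $\Alt(S)=\F b$ with $b \neq 0$. Then $\D$ has quadratic type, and
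$b(X,Y)=e(X^\star PY)$ for a unique $P \in \Mat_{m,n}(\D)$.
If $W:=\Ker P$ and $k:=\dim_\D W$, then $k<n$ and
$$\dim \pi_W S \leq \alpha(n-k).$$
\end{prop}

\begin{proof}
Let $a \in \D$. As the elements of $S$ are $\D$-linear, $(X,Y) \mapsto b(Xa,Ya)$ is an alternator, so it equals
$\nu(a)\,b$ for some $\nu(a) \in \F$. Expanding this identity at $1+a$ gives
$$b(Xa,Y)+b(X,Ya)=\tau(a)\,b(X,Y)$$
for some $\tau(a) \in \F$, and the left-hand side shows that $\tau$ is $\F$-linear.
With $\overline{a}:=\tau(a)-a$, this becomes
\begin{equation}\label{eq:adjoint}
b(Xa,Y)=b(X,Y\overline{a}).
\end{equation}
Since $b \neq 0$ and $\D$ is a division ring, an element $c \in \D$ is determined by the form $(X,Y) \mapsto b(X,Yc)$.
Applying \eqref{eq:adjoint} to $b(X,Y)$, $b(Xac,Y)$ and $b(Xa,Ya)$ therefore yields $\overline{1}=1$,
$\overline{ac}=\overline{c}\,\overline{a}$ and $a\overline{a}=\nu(a)$.
By Lemma \ref{lemma:involution}, $\D$ has quadratic type, with involution $a \mapsto \overline{a}$.

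Write $E_i$ for the standard basis vectors. By Section \ref{sec:socle} there are unique $p_{i,j} \in \D$ with
$b(E_i,E_jc)=e(p_{i,j}c)$ for all $c \in \D$. Then \eqref{eq:adjoint} gives
$$b(X,Y)=\sum_{i,j} e(p_{i,j}\,y_j\overline{x_i})=e(X^\star PY).$$
Here $P \neq 0$, so $k<n$. Finally, $\pi_W S$ is isomorphic to $PS$. The matrices of $PS$ belong to $\SH_m$ by
Lemma \ref{lemma:SH}(a), and their ranges lie in $\im P$. Lemma \ref{lemma:SH}(c) gives the inequality.
\end{proof}

\section{Optimal trivial spectrum subspaces}\label{sec:TS}

Throughout this section and the next, $|\F| \geq nd$ and $V=\D^n$.

\subsection{The irreducible spaces}

Our first lemma combines the Invariant Subspace Lemma of \cite{units} with the dimension count that follows it there.

\begin{lemma}\label{lemma:quotient}
Let $S \subseteq \End_\D(V)$ be an irreducible optimal trivial spectrum space, and let $W$ be a subspace of $\D$-dimension $k$,
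with $0<k<n$. Then $\dim \pi_W S>\alpha(n-k)$.
\end{lemma}

\begin{proof}
Otherwise $\dim S^W \geq \alpha(k)+dk(n-k)$ by \eqref{eq:alpha}. The restrictions to $W$ of the elements of $S^W$ form a
trivial spectrum space, of dimension at most $\alpha(k)$. The elements of $S^W$ that vanish on $W$ thus form a space of
dimension at least $dk(n-k)$. It follows that $S$ contains every $f \in \End_\D(V)$ with $\im f \subseteq W \subseteq \Ker f$.

Let $u \in S$ and $z \in V$ satisfy $z-uz \in W$. If $z \notin W$, we can choose such an $f$ with $fz=z-uz$, and then
$u+f \in S$ fixes $z$, which is impossible. Hence $(\id-u)^{-1}W \subseteq W$, with equality because of dimensions.
So $W$ is invariant under every $u \in S$, contradicting irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:TS}(b)]
Elementary spaces are irreducible and optimal by Corollary \ref{cor:elementary}. Conversely, let $S$ be irreducible and optimal.
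If $n=1$, it is a hyperplane of $\D$ that does not contain $1$.

Let $n \geq 2$. Proposition \ref{prop:bound} gives $\trk S=nd-1$ and a regular vector $x$ with $\trk S_x \geq (n-1)d-1$.
For the socle $H$ of $Sx$, Lemma \ref{lemma:quotient} gives $\dim \pi_H S>\alpha(1)=d-1$.
By Propositions \ref{prop:key} and \ref{prop:sesqui}, $\D$ has quadratic type and $S$ has a nonzero alternator $e(X^\star PY)$.
The inequalities in Proposition \ref{prop:sesqui} and Lemma \ref{lemma:quotient} force $\Ker P=\{0\}$.
Thus $S \subseteq P^{-1}\SH_n$, and equality holds because both spaces have dimension $\alpha(n)$.
For $X \neq 0$ we have $X \notin SX=\{Y : e(X^\star PY)=0\}$, so $P$ is nonisotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:TS}(e)]
The form $b$ has rank $nd$. If $\calA_b$ is optimal, then $\trk \calA_b=nd-1$, so $\Alt(\calA_b)=\F b$ by
Lemma \ref{lemma:unique}, and Proposition \ref{prop:sesqui} applies. Conversely, if $b(X,Y)=e(X^\star PY)$, then $P$ is
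nonisotropic, and $\calA_b=P^{-1}\SH_n$ by Lemma \ref{lemma:SH}(a).
\end{proof}

\subsection{Joints of elementary spaces}

The next two lemmas serve for both similarity and equivalence.

\begin{lemma}\label{lemma:flag}
Let $S=S_1 \vee \cdots \vee S_p$ and $S'=S'_1 \vee \cdots \vee S'_{p'}$ be joints of elementary spaces, and assume that
$I_n+S'=A(I_n+S)B$ with $A,B \in \GL_n(\D)$. Then the two lists of block sizes coincide, and $A$ and $B$ are block
upper-triangular. Their diagonal blocks satisfy $I+S'_i=A_i(I+S_i)B_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $(V_i)$ and $(V'_i)$ be the flags of coordinate subspaces attached to the two joints.
The blocks above the diagonal are arbitrary, so Corollary \ref{cor:elementary} gives
$$(\F I_n+S)X=V_i \qquad \text{for all } X \in V_i \setminus V_{i-1},$$
and likewise for $S'$. (In particular, the $V_i$ are the only invariant subspaces of $S$.)
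Taking linear spans in the hypothesis gives $\F I_n+S'=A(\F I_n+S)B$. Hence $V'_i=AV_j$ whenever
$X \in V'_i \setminus V'_{i-1}$ and $BX \in V_j \setminus V_{j-1}$.
Letting $X$ vary, we see that $A$ maps the first flag onto the second, and that $j=i$ in every case.
Comparing dimensions gives $V'_i=V_i$, so $A$ and $B$ preserve each $V_i$. It remains to take diagonal blocks.
\end{proof}

\begin{lemma}\label{lemma:stabilizer}
Let $\D$ have quadratic type, and let $A,Q \in \GL_k(\D)$. Then $A\,\SH_k\,Q=\SH_k$ if and only if $A \in \F^\times Q^\star$.
\end{lemma}

\begin{proof}
Put $C:=A(Q^\star)^{-1}$, so that $A\,\SH_k\,Q=C\,\SH_k$. If this space is $\SH_k$, then both $e(X^\star CY)$ and the
nondegenerate form $e(X^\star Y)$ are alternators of $\SH_k$. They are proportional by Lemmas \ref{lemma:SH}(b) and
\ref{lemma:unique}, so $C \in \F^\times I_k$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:TS}(c) and (d)]
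We already know that joints of elementary spaces are optimal. If an optimal space $S$ is reducible, it is similar to a subspace
of $S_1 \vee S_2$, where $S_1$ and $S_2$ are the trivial spectrum spaces that it induces on a nontrivial invariant subspace
and on the quotient. By point (a) and \eqref{eq:alpha}, both are optimal and the inclusion is an equality.
By induction and point (b), every optimal space is therefore similar to a joint of elementary spaces.

If two such joints are similar, Lemma \ref{lemma:flag} with $B=A^{-1}$ shows that their corresponding blocks are similar.
The converse follows by conjugating with a block-diagonal matrix. This proves (c).

For (d), the equality $(P')^{-1}\SH_n=Q^{-1}(P^{-1}\SH_n)Q$ means that $(P'Q^{-1}P^{-1})\,\SH_n\,Q=\SH_n$.
By Lemma \ref{lemma:stabilizer}, this is equivalent to $P' \in \F^\times Q^\star PQ$.
The case $Q=I_n$ gives the criterion for equality.
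\end{proof}

\section{Optimal affine spaces of units}\label{sec:affine}

\begin{proof}[Proof of Theorem \ref{theo:affine}]
Multiplying a unital affine space by the inverse of one of its elements turns it into $I_n+S$, where $S$ has trivial spectrum.
Theorem \ref{theo:TS} thus gives (a), and shows that the optimal spaces are those equivalent to some
$(I+S_1) \vee \cdots \vee (I+S_p)$ with elementary $S_i$.
Two such joints are equivalent if and only if they have the same list of block sizes and equivalent corresponding blocks:
use Lemma \ref{lemma:flag} in one direction and block-diagonal matrices in the other.

If $\D$ does not have quadratic type, each block is an affine hyperplane $\{a \in \D : f(a)=1\}$ for a nonzero linear form $f$.
By Section \ref{sec:socle}, any two of these differ by a left multiplication. This proves (b).

If $\D$ has quadratic type, the blocks are the spaces $I_k+P^{-1}\SH_k$ with $P$ nonisotropic, and such a block is equivalent
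to $P+\SH_k$. An equality $P'+\SH_k=A(P+\SH_k)Q$ holds exactly when $A\,\SH_k\,Q=\SH_k$ and $P'-APQ \in \SH_k$.
By Lemmas \ref{lemma:stabilizer} and \ref{lemma:SH}(a), this means that $A=\lambda Q^\star$ for some $\lambda \in \F^\times$
and that $q_{P'}(X)=\lambda\,q_P(QX)$ for all $X$. This proves (c).
\end{proof}

\section{Deeply intransitive operator spaces}\label{sec:deep}

The classification is now complete. We finish with the second application of Proposition \ref{prop:key}.
If $S \subseteq \Hom_\D(U,V)$ is deeply intransitive and $W$ is a nonzero $\D$-subspace of $V$, then every subspace of $S^W$ is
deeply intransitive in $\Hom_\D(U,W)$. This allows an induction on $n$.

\begin{proof}[Proof of Theorem \ref{theo:deep}]
Put $r:=\trk S \leq nd-1$. Take a regular vector $x$ and a $\D$-hyperplane $H$ that includes the socle of $Sx$.
The Pencil Lemma gives $S_x \subseteq S^H$. If $n=1$, then $\dim S=r \leq d-1$; this gives (a) and (b), and (c) is vacuous.
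Assume now that $n \geq 2$.

(a) By induction, $\dim S \leq r+\dim S^H \leq (nd-1)+\alpha(n-1)=\alpha(n)$.

(b) The hypothesis gives
\begin{equation}\label{eq:large}
\dim \pi_H S \geq \dim S-\alpha(n-1) \geq n(d-1)+\varepsilon \geq d.
\end{equation}
By Corollary \ref{cor:transverse} and (G2), the generic vector $y$ satisfies $S_\K y+H_\K=V_\K$ and $\dim_\K S_\K y=r$.
As $(S_x)_\K\,y \subseteq S_\K y \cap H_\K$, we deduce from (G2) that $\trk S_x \leq r-d$.
If $r \leq nd-2$, then $\trk S_x<(n-1)d-1$, and point (b) for $S_x \subseteq \Hom_\D(U,H)$ yields
$$\dim S=r+\dim S_x \leq (nd-2)+\alpha(n-1)-(n-1)+\varepsilon=\alpha(n)-n+\varepsilon.$$
This contradicts the hypothesis, so $r=nd-1$.

(c) By (b) we have $r=nd-1$, so $H$ is the socle of $Sx$. Moreover $\dim S_x>\alpha(n-1)-(n-1)+\varepsilon$, so
point (b) for $S_x$ gives $\trk S_x=(n-1)d-1$. In view of \eqref{eq:large}, Proposition \ref{prop:key} gives $\dim \Alt(S)=1$.

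By Proposition \ref{prop:sesqui}, $\D$ has quadratic type and each nonzero alternator is $e(X^\star PY)$ for a unique $P$.
Its right radical is $W:=\Ker P$, of $\D$-dimension $k<n$. If $k>0$, the same proposition and point (a) for $S^W$ give
$$\dim S \leq \alpha(n-k)+\alpha(k)=\alpha(n)-dk(n-k) \leq \alpha(n)-n+1,$$
contrary to the hypothesis. Hence the alternator is right-nondegenerate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atkinson}
M.~D. Atkinson, Primitive spaces of matrices of bounded rank II.
\emph{J. Austral. Math. Soc. (Ser. A)} \textbf{34} (1983), 306--315.

\bibitem{AtkLloyd}
M.~D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank.
\emph{J. Austral. Math. Soc. (Ser. A)} \textbf{30} (1981), 473--482.

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Gerstenhaber}
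M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I).
\emph{Amer. J. Math.} \textbf{80} (1958), 614--622.

\bibitem{Meshulam}
R. Meshulam, On two extremal matrix problems.
\emph{Linear Algebra Appl.} \textbf{114/115} (1989), 261--271.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman.
\emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.

\bibitem{givenrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace.
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.

\bibitem{largeaffine}
C. de Seguins Pazzis, Large affine spaces of non-singular matrices.
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 2569--2596.

\bibitem{AtoG}
C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem.
\emph{Q. J. Math.} \textbf{65} (2014), 319--325.

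\bibitem{units}
C. de Seguins Pazzis, Affine subspaces of units in simple algebras. arXiv:2508.06934 (2025).

\bibitem{symplectic}
C. de Seguins Pazzis, Large affine spaces of symplectic forms. arXiv:2607.14648 (2026).

\bibitem{triangIII}
C. de Seguins Pazzis, Spaces of triangularizable matrices (III): Perfect non-quadratically closed fields with
characteristic 2. arXiv:2608.28863 (2026).

\bibitem{Voight}
J. Voight, \emph{Quaternion Algebras}. Graduate Texts in Mathematics \textbf{288}, Springer, 2021.

\end{thebibliography}

\end{document}
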